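\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tb}{\tilde\beta}
\newcommand{\cL}{\mathcal{L}}
\begin{document}

\title{Rigorous Inequivalence of Dynamical Ensembles in Driven Diffusive Lattice Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Driven Diffusive Lattice Gas at fixed particle number with the same gas coupled to a reservoir by rare Glauber flips. For the standard model, at every temperature and nonzero drive, we prove that each ordered phase of the conserved dynamics is out of balance with a generic zero-field reservoir. Given canonical coexistence, the two coexistence curves therefore differ in the limit of weak contact. For a family of two-dimensional drives, which may be arbitrarily weak, we solve both ensembles with no such assumption. If the drive favours order, the grand-canonical jump in the magnetisation vanishes at all temperatures and in every order of limits. If it opposes order, the weak-contact grand-canonical curve strictly encloses the canonical one.
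\end{abstract}
\maketitle

A short-range lattice gas in equilibrium has the same coexistence curve whether one fixes its particle number or its chemical potential. What becomes of this property under a drive? Acharyya \emph{et al.}~\cite{abpr} asked this for the Driven Diffusive Lattice Gas (DDLG)~\cite{kls}. They supplemented its conserving (Kawasaki) hops by a fraction $f\propto H^2$ of nonconserving (Glauber) flips in a magnetic field $H$. They then compared the magnetisation $M_{GK}$ left as $H\downarrow0$ with the magnetisation $M_K$ of the phases that coexist at fixed particle number. Simulations on lattices of side 16 and 32, and a low-order expansion in the drive, indicated that $M_{GK}\neq M_K$, with $0<M_{GK}<M_K$ over a range of temperatures. Since then Cohen and Mukamel~\cite{cm} have derived different phase diagrams for the two ensembles of the one-dimensional, weakly asymmetric ABC model from its hydrodynamic equations. Dickman~\cite{dickman} has found numerically that the coexisting densities of the DDLG depend on how the phases are put in contact, and Guioth and Bertin~\cite{gb} have developed the general theory of weak contact with a reservoir. We know of no proof that the coexistence curves differ in a driven gas with short-range interactions in two dimensions.

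Here we give such proofs. (1) For the standard DDLG, at all temperatures and drives, canonical coexistence implies $M_{GK}\ne M_K$ for generic flip rates in the weak-contact limit. The ordering $0<M_{GK}<M_K$ is impossible in that limit for any flip rates. (2) For drives whose canonical steady state is an Ising measure at a shifted coupling, we need no hypothesis and no genericity. Either $M_{GK}$ collapses to zero or it exceeds $M_K$, according to the sign of the shift. (3) The discrepancy is singular in the drive $E$, so it need not have an expansion in $E^2$. We state the results first, then prove them, and close with their bearing on simulations.

We first fix the setting. Spins $S_i=\pm1$ (particle or vacancy) occupy an $L\times L$ torus, with $N$ particles and magnetisation $m=2N/L^2-1$. Energies are in units of $k_BT$, and $\beta>0$ is the reduced coupling:
\begin{equation}
\mathcal H=-\beta U-H\sum_iS_i,\qquad U=\sum_{\langle ij\rangle}S_iS_j,\qquad s_i=\sum_{j\sim i}S_j .
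\end{equation}
In the standard DDLG a particle hops by $\mathbf r$ to a neighbouring vacancy at the Metropolis rate $\min\{1,e^{\beta\Delta U+\mathbf E\cdot\mathbf r}\}$. We take $E_x>0$ and $E_y\ge0$, and allow infinite values. Let $\cL_K$ be the generator of the hops and $\nu_{L,N}$ its unique steady state with $N$ particles. The generalised model has generator $\cL_K+f\cL_G$, with $f>0$, where $\cL_G$ flips $S_i$ at the rate
\begin{equation}
g_i=\kappa_i(S)\,w\big(2S_i(\beta s_i+H)\big),\qquad w(-u)=e^uw(u).
\end{equation}
Here $w$ is positive and nonincreasing, as in the Metropolis and heat-bath rules; it follows that $\ln w$ is 1-Lipschitz. The attempt frequency $\kappa_i$ is the translate of a positive local function $\kappa$ that does not involve $S_0$ and is invariant under spin reversal and the point group of the square. Every such rule obeys detailed balance for $\mathcal H$ and has all its symmetries. We call the rule \emph{plain} if $\kappa=1$.

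For a translation-invariant state $\nu$ define the birth flux, the death flux and their difference,
\begin{equation}
b_H(\nu)=\nu[g_0;S_0=-1],\qquad d_H(\nu)=\nu[g_0;S_0=+1],\qquad F_H=b_H-d_H .
\end{equation}
A bar will denote the average of a measure over translations. The steady state $\mu$ of the generalised model satisfies $F_H(\bar\mu)=0$, because $N$ is stationary.

The order of limits needs care. A \emph{joint limit} is any sequence with $L\to\infty$, $f\to0$ and $H\to0$. By a diagonal argument, a result for all joint limits covers every iterated limit, including $L\to\infty$ followed by $H\to0$ at $f\propto H^2$. The \emph{weak-contact limit}~\cite{cm,gb} is $f\to0$, then $L\to\infty$, then $H\downarrow0$. As $f\to0$, any limit of $\mu$ is stationary for $\cL_K$ and so equals $\sum_NP(N)\nu_{L,N}$. The net flux between $N$ and $N+1$ vanishes, whence
\begin{equation}
\frac{P(N+1)}{P(N)}=\frac{b_H(\bar\nu_{L,N})}{d_H(\bar\nu_{L,N+1})}. \label{bd}
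\end{equation}
We write $M_{GK}$ for any point in the support of a weak-contact limit of the law of $m$.

By \emph{canonical coexistence} we mean the lever rule. Whenever $L\to\infty$ and $2N/L^2-1\to m\in[-M_K,M_K]$, local averages converge according to
\begin{equation}
\bar\nu_{L,N}\to\nu^{(m)}=\tfrac12(1+m/M_K)\,\nu_++\tfrac12(1-m/M_K)\,\nu_- . \label{lever}
\end{equation}
The phase $\nu_+$ is ergodic under translations, gives positive probability to every finite pattern, and has magnetisation $M_K>0$. The phase $\nu_-$ is its image under spin reversal combined with $i\to-i$, a symmetry of the DDLG. For the standard model, (\ref{lever}) is the usual description of the strip phases seen in simulations. It has not been proved, and we use it only in part (b) below.

\medskip\noindent\textbf{Theorem 1.} \emph{Consider the standard DDLG at any $\beta>0$ and $\mathbf E\ne0$, and fix $w$.}

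\emph{(a) Let $\nu$ be a translation-ergodic steady state of $\cL_K$ on $\mathbb Z^2$ with nonzero magnetisation. For all large $R$, the attempt frequencies of range $R$ with $F_0(\nu)=0$ lie in a proper hyperplane. For every $\kappa$ with $F_0(\nu)\ne0$, the state $\nu$ is not a limit of $\bar\mu$ as $L\to\infty$ and $H\to0$, whatever the choice of $f$.}

\emph{(b) If (\ref{lever}) holds, then $M_{GK}\notin(0,M_K)$ for every flip rule. Moreover $M_{GK}\neq M_K$ whenever $F_0(\nu_+)\ne0$, and hence for generic $\kappa$.}\medskip

In equilibrium, by contrast, $F_0(\nu_+)=0$ for every rule. For the plain heat-bath rule, $w(u)=1/(1+e^u)$, the condition in (b) is explicit. Put $D_k=\nu[s_0=k]-\nu[s_0=-k]$. Then
\begin{equation}
2F_0(\nu)=\nu[\tanh\beta s_0-s_0/4]=a_2D_2-a_4D_4,\qquad a_2=\tanh2\beta-\tfrac12,\quad a_4=1-\tanh4\beta . \label{hb}
\end{equation}
In $\nu_+$ we have $D_4+D_2/2=M_K$ and $D_2+D_4\le1$, so $D_2\le2(1-M_K)$ and $D_4\ge2M_K-1$. For $a_2\ge0$ it follows that $F_0(\nu_+)<0$ as soon as $1-M_K<a_4/(2a_2+2a_4)$. This test uses the canonical curve alone.

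We now turn to drives for which both ensembles can be solved. Let $S^{ij}$ be $S$ with the spins at $i$ and $j$ exchanged. Call a conserving dynamics \emph{Gibbsian} if it has two properties:
\begin{enumerate}
\item[(i)] The Ising measure $\pi\propto e^{\tb U}$ is stationary, for some $\tb\ge0$.
\item[(ii)] For a fixed finite set $\mathcal V$ generating $\mathbb Z^2$, and whenever $j-i\in\mathcal V$ and $S_i\ne S_j$, at least one of the two transitions between $S$ and $S^{ij}$ has rate at least a constant $c_0>0$.
\end{enumerate}
Such a dynamics is irreducible at fixed $N$, so $\nu_{L,N}$ is $\pi$ conditioned on $N$. We set $\delta=\beta-\tb$. The standard DDLG with $E_x=E_y=\infty$ is Gibbsian with $\tb=0$, since each row and column is then a totally asymmetric exclusion process.

A second example realises either sign of $\delta$ in an arbitrarily weak uniform field. It adapts the drop-push moves of Ref.~\cite{srb} and the cycle construction of Ref.~\cite{dcg}. Take $\mathbf E=(E,0)$ and $\mathcal V=\{(1,0),(1,1),(1,-1)\}$, or $\mathbf E=(E,E)$ and $\mathcal V=\{(1,0),(0,1)\}$. Assume $16|\delta|<E$. For each $v\in\mathcal V$, a particle at $i$ may jump to the first vacancy $i\pm\ell v$ in either direction, and the field does work $W=\pm\ell E$. Let $\xi$ be $S$ with that particle removed, and give the jump the rate
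\begin{equation}
c(S,S')=\frac{1-e^{-E}}{|1-e^{-A}|}\,\frac{\pi(\xi)}{\pi(S)},\qquad A=W+\delta\,\Delta U . \label{rate}
\end{equation}
The last factor is the Arrhenius weight $e^{-2\tb s_i}$. Since $|\Delta U|\le16$, $A$ has the sign of $W$. The reverse jump has the same $\xi$ and the opposite $A$. Hence, for $W>0$,
\begin{equation}
\frac{c(S,S')}{c(S',S)}=e^{\beta\Delta U+W},\qquad \pi(S)c(S,S')-\pi(S')c(S',S)=(1-e^{-E})\,\pi(\xi).
\end{equation}
The first relation is local detailed balance at the \emph{same} temperature as the flips. By the second, for fixed $\xi$ a constant net flow runs round the cycle in which the extra particle visits the successive vacancies of one line. So $\pi$ is stationary and carries a current along $\mathbf E$. The forward jumps with $\ell=1$ give (ii).

Long jumps can be avoided if the field is allowed to circulate. For even $L$, colour the plaquettes like a chessboard and let a field $E$ run clockwise round each black one. Use (\ref{rate}) for nearest-neighbour hops, with $W=\pm E$ and with $\xi$ obtained by emptying that plaquette. A configuration on a ring has as many clockwise hops into it as out of it, so $\pi$ is again stationary.

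For Gibbsian drives we use the following facts about the square-lattice Ising model at coupling $\tb$~\cite{ising}. Let $\beta_c=\frac12\ln(1+\sqrt2)$. In a field $h\ne0$ the Gibbs state $\nu_h$ is unique. At $h=0$ every translation-invariant Gibbs state is a mixture of the ergodic states $\nu_\pm$. Their magnetisations are $\pm M_K$, where $M_K=(1-\sinh^{-4}2\tb)^{1/8}$ for $\tb>\beta_c$; otherwise $M_K=0$ and $\nu_+=\nu_-$. We put $\nu_0=\nu_+$. The magnetisation $m_I(h)$ of $\nu_h$ is continuous, strictly increasing and concave for $h\ge0$. The canonical states obey (\ref{lever}) if $M_K>0$, and at all other densities they converge to the Gibbs state $\nu^{(m)}$ of magnetisation $m$~\cite{dsz}.

If $\delta=0$, then $\mu\propto e^{-\mathcal H}$ and the ensembles are equivalent. The next two theorems treat all other cases.

\medskip\noindent\textbf{Theorem 2} (collapse). \emph{Take a Gibbsian drive with $\tb>\beta$ and any plain flip rule. In every joint limit, $m\to0$ in probability and $\bar\mu\to\frac12(\nu_++\nu_-)$. Thus $M_{GK}=0$ at every temperature. If $\tb>\beta_c$, there is also an $H_0>0$ with the following property. When $L\to\infty$, $f\to0$ and the field tends to $H\in(-H_0,H_0)$, we have $\bar\mu\to\nu^{(M(H))}$ and $m\to M(H)$ in probability, where}
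\begin{equation}
M(H)=M_K\,\frac{F_H(\nu_+)+F_H(\nu_-)}{F_H(\nu_-)-F_H(\nu_+)} . \label{iso}
\end{equation}

\noindent\textbf{Theorem 3} (enclosure). \emph{Take a Gibbsian drive with $\tb<\beta$ and any plain flip rule. The weak-contact value $M_{GK}$ is unique, and is the largest minimiser of $I_0$, where}
\begin{equation}
I_H(m)=\frac12\int_0^m\ln\frac{d_H(\nu^{(m')})}{b_H(\nu^{(m')})}\,dm' . \label{I}
\end{equation}
\emph{Let $\mathcal M(\gamma)$ be the largest solution of $m=m_I(\gamma m)$ with $m\ge0$. There are constants $c,C>0$, depending only on $w$ and an upper bound on $\beta$, such that}
\begin{equation}
\mathcal M(c\delta)\le M_{GK}\le\mathcal M(C\delta). \label{sand}
\end{equation}
\emph{In particular $M_{GK}>M_K$ for all $\tb\ge\beta_c$. For small $\delta$, $M_{GK}\asymp\delta^{1/14}$ at $\tb=\beta_c$. There are also $c_1,c_2>0$ such that, for small $\delta$, $M_{GK}>0$ when $\beta_c-\tb<c_1\delta^{4/7}$ and $M_{GK}=0$ when $\beta_c-\tb>c_2\delta^{4/7}$.}\medskip

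Here $\asymp$ means that the ratio is bounded above and below by positive constants. The picture behind these results is simple. If $\tb>\beta$, the reservoir removes particles from the dense phase and adds them to the dilute one, and the steady state keeps both phases in the proportion that balances these fluxes. Arrested separation of this kind is familiar from simulations and continuum theories of reacting mixtures~\cite{react}, where reaction rates have also been averaged by the lever rule~\cite{sjc}. If $\tb<\beta$, the reservoir purifies both phases, and by (\ref{sand}) it acts like an added Curie--Weiss coupling of order $\delta$. The exponent $4/7$ is known for equilibrium models with such a coupling~\cite{nakada}.

\medskip\noindent\emph{Proof of Theorem 1.} (a) Put $\Psi=S_0w(2\beta S_0s_0)$, so that $F_0(\nu)=-\nu[\kappa\Psi]$ is linear in $\kappa$. It suffices to show that this cannot vanish for all admissible $\kappa$. Suppose it does, and let $\nu^s$ be the average of $\nu$ over the point group. Then $\nu^s[\phi\Psi]=0$ for every local $\phi$ that is even under spin reversal and does not involve $S_0$. Indeed, the symmetrisation of such a $\phi$ is a difference of two admissible $\kappa$.

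If $\phi$ is odd, apply this to $\phi\,m_\ell$, where $m_\ell$ is the mean spin in a box of side $\ell$ with the origin removed. By ergodicity $m_\ell$ tends $\nu^s$-almost surely to the magnetisation of $\nu$, which is nonzero. So $\nu^s[\phi\Psi]=0$ for odd $\phi$ too. These identities say that the conditional odds of $S_0=+1$, given all other spins, are $e^{2\beta s_0}$. Hence $\nu^s$ is an Ising Gibbs state at coupling $\beta$, and so is its ergodic component $\nu$~\cite{georgii}.

It remains to check that such a state is not stationary; the obstruction goes back to Ref.~\cite{kls}. Let $c_{ij}$ be the exchange rate on the bond $ij$, and put $\Delta_{ij}U=U(S^{ij})-U(S)$. The Gibbs property gives
\begin{equation}
\nu[\cL_K\phi]=\sum_{\langle ij\rangle}\nu[\phi\,Q_{ij}],\qquad Q_{ij}=c_{ij}(S^{ij})e^{\beta\Delta_{ij}U}-c_{ij}(S),
\end{equation}
where the sum runs over bonds that meet the support of $\phi$. Choose $\phi=\Psi\,\mathbf 1_\omega$, where $\omega$ is the event that $(1,0)$ is the only occupied site with $0<|i|_\infty\le3$. A bond that touches neither the origin nor one of its neighbours has $Q_{ij}$ independent of $S_0$, and contributes nothing. For the other bonds $Q_{ij}$ is fixed by $\omega$ and $S_0$.

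Therefore $\nu[\cL_K\phi]$ is a positive multiple of $Q^{(2)}-Q^{(1)}$, where $Q^{(2)}$ and $Q^{(1)}$ are the sums of $Q_{ij}$ for an isolated horizontal pair and an isolated particle. For one particle, opposite bonds give $\pm(1-e^{-E_x})$ or $\pm(1-e^{-E_y})$, so $Q^{(1)}=0$. For the pair, each of the six possible hops has $\Delta U=-4$, and
\begin{equation}
Q^{(2)}=\zeta(E_x)+2\zeta(E_y),\qquad \zeta(E)=(1-e^{-E})\big(e^{-4\beta}-\min\{1,e^{E-4\beta}\}\big).
\end{equation}
Now $\zeta(0)=0$ and $\zeta(E)<0$ for $0<E\le\infty$. So $\nu[\cL_K\phi]<0$, a contradiction. The last assertion of (a) follows from $F_H(\bar\mu)=0$.

(b) By symmetry $F_0(\nu_-)=-F_0(\nu_+)$, so $F_0(\nu^{(m)})=(m/M_K)F_0(\nu_+)$. Suppose first that $F_0(\nu_+)\ne0$, and fix $m_0\in(0,M_K]$. By (\ref{lever}), there is a neighbourhood of $m_0$ in which the logarithm of the ratio (\ref{bd}) has a fixed sign and is bounded away from zero, for all large $L$ and small $H$. Thus $P$ varies geometrically across that neighbourhood, and a smaller one has probability exponentially small in $L^2$. Hence $M_{GK}\ne m_0$.

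Suppose instead that $F_0(\nu_+)=0$. Raising $H$ cannot lower a birth rate or raise a death rate, and it changes their ratio in every environment. So $b_H/d_H$ increases strictly with $H$ in any state of full support. For fixed $H>0$ we therefore have $F_H(\nu^{(m)})>0$ throughout the gap. The same argument removes all weight from the open interval $(-M_K,M_K)$ as $L\to\infty$, and this persists as $H\downarrow0$.

Finally, $\nu_+$ is a limit of steady states of a finite-range dynamics. It is thus a steady state, and (a) applies to it. \hfill$\square$\medskip

Theorems 2 and 3 rest on an estimate of the flux in an Ising state.

\medskip\noindent\textbf{Lemma.} \emph{For a plain rule, $\delta\ne0$ and $h\ge0$,}
\begin{equation}
\frac12\ln\frac{d_0(\nu_h)}{b_0(\nu_h)}=h-G(h),\qquad c\,m_I(h)\le\frac{G(h)}{\delta}\le C\,m_I(h), \label{G}
\end{equation}
\emph{where $c,C>0$ depend only on $w$ and an upper bound on $\beta$ and $\tb$.}\medskip

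\noindent\emph{Proof.} Let $\nu^\circ$ be the plus state of the lattice with the origin removed. It is the marginal of $\nu_h$ reweighted by $1/\cosh(\tb s_0+h)$. The function $\lambda(s)=e^{\beta s}w(2\beta s)$ is even. Summing over $S_0$ gives $b_0=Z\nu^\circ[\lambda(s_0)e^{\delta s_0-h}]$ and $d_0=Z\nu^\circ[\lambda(s_0)e^{h-\delta s_0}]$, with a common factor $Z$. Hence the first relation holds with
\begin{equation}
\tanh G=\frac{\nu^\circ[\lambda(s_0)\sinh\delta s_0]}{\nu^\circ[\lambda(s_0)\cosh\delta s_0]} . \label{tG}
\end{equation}
Label the neighbours of the origin n, e, s, w. Put $m^\circ=\nu^\circ[S_{\rm e}]$ and $\tau=\nu^\circ[S_{\rm e}S_{\rm n}S_{\rm s}]$. All four triples of neighbours are equivalent under rotation. Expanding the indicator functions, we find $D_4=(m^\circ+\tau)/2$ and $D_2=m^\circ-\tau$ in the state $\nu^\circ$. Griffiths' inequality gives $D_4\ge0$.

To show that $D_2\ge0$ we use the folding method of Ref.~\cite{mms}. Work in a centred square box with plus boundary spins, and let $i'$ be the mirror image of $i$ in the horizontal axis. Above the axis put $t_i=(S_i+S_{i'})/2$ and $q_i=(S_i-S_{i'})/2$; exactly one of these is nonzero. We have $S_iS_j+S_{i'}S_{j'}=2(t_it_j+q_iq_j)$, while the axis spins, the field and the boundary couple only to $t$. Given all the $q_i$, the nonzero $t_i$ and the axis spins therefore form a ferromagnet in nonnegative fields. The conditional mean of $S_{\rm e}$ is thus nonnegative, and $D_2=2\nu^\circ[S_{\rm e}q_{\rm n}^2]\ge0$.

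Since $m^\circ=D_4+D_2/2$, every odd function $\phi$ with $\phi(2),\phi(4)>0$ satisfies
\begin{equation}
\min\{2\phi(2),\phi(4)\}\,m^\circ\le\nu^\circ[\phi(s_0)]\le\max\{2\phi(2),\phi(4)\}\,m^\circ. \label{odd}
\end{equation}
Applied to (\ref{tG}), together with $|G|\le4|\delta|$, this gives $G/\delta\asymp m^\circ$. Next, Griffiths' inequalities give $\tanh h\le m^\circ\le m_I(h)$. Finally, by (\ref{odd}),
\[
m_I(h)=\frac{\nu^\circ[\sinh(\tb s_0+h)]}{\nu^\circ[\cosh(\tb s_0+h)]}\le\tanh h+\nu^\circ[\sinh\tb s_0]\le C'm^\circ .
\]
So $m^\circ\asymp m_I(h)$. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 2.} Here $\delta<0$. The Lipschitz bound on $\ln w$ and the Lemma give, for $h\ge0$,
\[
\tfrac12\ln[d_H(\nu_h)/b_H(\nu_h)]\ge h+c|\delta|m_I(h)-2|H| .
\]
Put $H_0=c|\delta|M_K/2$. If $H=0$ or $|H|<H_0$, spin reversal then yields
\begin{equation}
h\,F_H(\nu_h)<0\quad\text{for all }h\ne0, \label{sign}
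\end{equation}
and also $F_H(\nu_+)<0<F_H(\nu_-)$ when $M_K>0$. Take a sequence as in the theorem, and pass to a subsequence along which $\bar\mu$ converges locally to $\mu_\infty$. We identify $\mu_\infty$ by the entropy-production method~\cite{entropy}.

\emph{Entropy balance.} Let $\rho=\mu/\pi$, and define $\Sigma_K=-L^{-2}\mu[\cL_K\ln\rho]$ and $\Sigma_G=-L^{-2}\mu[\cL_G\ln\rho]$. Stationarity gives $\Sigma_K+f\Sigma_G=0$. From $\ln x\le2(\sqrt x-1)$ and the stationarity of $\pi$,
\begin{equation}
\Sigma_K\ge L^{-2}\sum_{S,S'}\pi(S)c(S,S')\big[\sqrt{\rho(S')}-\sqrt{\rho(S)}\big]^2\ge0. \label{dir}
\end{equation}
To bound $\Sigma_G$, fix $i$ and all spins other than $S_i$. Let $x$ and $y$ be the values of $\mu(S)g_i(S)$ at $S_i=+1$ and $S_i=-1$. This pair of configurations contributes $(x-y)[\ln(x/y)+2(\delta s_i+H)]$ to $L^2\Sigma_G$. Two applications of $a\ln(a/a')\ge a-a'$ show that, for any real $\theta$,
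\[
(x-y)\ln(x/y)\ge(x-y)\theta+x(1-e^{-\theta})+y(1-e^{\theta}).
\]
Take $\theta$ to be the translate of $2(\eta-\delta s_0-H)$, where $\eta$ is any local function not involving $S_0$. We obtain
\begin{equation}
0\ge\Sigma_G\ge\bar\mu[Y_\eta],\qquad Y_\eta=g_0\big\{2S_0\eta+1-e^{2S_0(\delta s_0+H-\eta)}\big\}. \label{Y}
\end{equation}
The choice $\eta=0$ shows that $\Sigma_G$ is bounded, so $\Sigma_K=O(f)$.

\emph{The limit is a mixture of Ising states.} The ratio $\pi(S^{ij})/\pi(S)$ is bounded above and below. So (\ref{dir}), property (ii) and the Cauchy--Schwarz inequality give
\[
\bar\mu[\phi(S^{ij})]-\bar\mu[\phi\,e^{\tb\Delta_{ij}U}]=O(\sqrt f)
\]
for local $\phi$ and $j-i\in\mathcal V$. These transpositions generate all finite permutations. Hence $\mu_\infty[\phi(S^{ij})]=\mu_\infty[\phi\,e^{\tb\Delta_{ij}U}]$ for all $i$ and $j$.

Such a measure is a mixture of Gibbs states~\cite{georgii}, and we recall why. Let $X^\pm_i=\mathbf 1_{\{S_i=\pm1\}}e^{\mp\tb s_i}$. If $\phi$ does not involve $S_0$ and $j$ is far away, the last identity gives $\mu_\infty[\phi X_0^+X_j^-]=\mu_\infty[\phi X_0^-X_j^+]$. Averaging over $j$ replaces $X_j^\pm$ by their ergodic averages $\hat X^\pm$, whose sum is positive. Thus the conditional odds of $S_0=+1$ are $e^{2(\tb s_0+h)}$, with $e^{2h}=\hat X^+/\hat X^-$. Each ergodic component of $\mu_\infty$ is therefore $\nu_+$, $\nu_-$ or some $\nu_h$. The values $h=\pm\infty$ stand for the full and empty lattices.

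\emph{Only $h=0$ survives.} By (\ref{Y}), $\mu_\infty[Y_\eta]\le0$ for local $\eta$. By approximation the same holds for every bounded measurable $\eta$ not involving $S_0$. Take $\eta$ to be the random field $h$ truncated at $\pm n$. In an ergodic component with field $h$ and fluxes $b$ and $d$, the mean of $Y_\eta$ is
\begin{equation}
2\eta(d-b)+b+d-b\,e^{2(h-\eta)}-d\,e^{2(\eta-h)} .
\end{equation}
For $|h|\le n$ this equals $-2hF_H$, which by (\ref{sign}) is positive unless $h=0$.

For $n<h\le\infty$, the product $b\,e^{2h}$ stands for $\nu_h[g_0e^{2(\delta s_0+H)};S_0=+1]$, which is bounded. The mean is thus at least $2n(d-b)$ minus a constant. As $h\to\infty$, $d-b$ tends to a positive limit, so the mean is positive once $n$ is large. The range $h<-n$ is symmetric. It follows that $h=0$ almost surely.

So $\mu_\infty$ is a mixture of $\nu_+$ and $\nu_-$. If $M_K>0$, the condition $F_H(\mu_\infty)=0$ fixes its weights and gives (\ref{iso}), with $M(0)=0$. The limit does not depend on the subsequence.

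\emph{Concentration.} Let $M_K>0$. Put $M=M(H)$, $\Gamma=[F_H(\nu_-)-F_H(\nu_+)]/2M_K>0$ and $\psi=\Gamma(S_0-M)-S_0g_0$. By (\ref{iso}), $\psi$ has zero mean in both $\nu_+$ and $\nu_-$. Denote its averages over the torus and over a block of side $\ell$ by $\psi_L$ and $\psi_\ell$. Then $\limsup\mu[|\psi_L|]\le\mu_\infty[|\psi_\ell|]$, which vanishes as $\ell\to\infty$. Stationarity of $(m-M)^2$ gives $\mu[(m-M)L^{-2}\sum_iS_ig_i]=O(L^{-2})$. Therefore
\[
\Gamma\,\mu[(m-M)^2]\le2\mu[|\psi_L|]+O(L^{-2})\to0 .
\]
If $M_K=0$, the block estimate with $\psi=S_0$ gives $\mu[|m|]\to0$ directly. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 3.} The canonical states converge to $\nu^{(m)}$. So the logarithm of (\ref{bd}) converges to $-2I_H'(m)$, uniformly on compact subsets of $(-1,1)$. It also differs from $\ln[(L^2-N)/(N+1)]$ by a bounded amount, which controls the endpoints. Each step in $N$ changes $m$ by $2/L^2$. Summing, we get $L^{-2}\ln P(N)=\min I_H-I_H(m)+o(1)$ uniformly, so $m$ concentrates on the minimisers of $I_H$.

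For $H>0$, the strict monotonicity of $b_H/d_H$ makes $I_H-I_0$ strictly decreasing. Every minimiser of $I_H$ therefore lies at or above the largest minimiser of the even function $I_0$. Since $|I_H-I_0|\le2H$, the minimisers converge to that point as $H\downarrow0$.

Let $h_I(m)$ be the inverse of $m_I$ for $m>M_K$, and zero for $0\le m\le M_K$. For $m>M_K$ we have $I_0'=h_I-G(h_I)$. For $0<m\le M_K$, the lever rule gives $I_0'=-\operatorname{artanh}[(m/M_K)\tanh G(0)]$. After adjusting the constants, the Lemma yields in both ranges
\begin{equation}
h_I(m)-C\delta m\le I_0'(m)<h_I(m)-c\delta m .
\end{equation}
Because $m_I$ is concave, $h_I(m)/m$ is nondecreasing. So $I_0$ decreases strictly on $[0,\mathcal M(c\delta)]$ and increases strictly on $[\mathcal M(C\delta),1]$. This proves (\ref{sand}).

If $\tb>\beta_c$, then $\mathcal M(c\delta)\ge m_I(c\delta M_K)>M_K$. At $\tb=\beta_c$ one has $m_I(h)\asymp h^{1/15}$ as $h\downarrow0$~\cite{cgn}. Hence $\mathcal M(\gamma)$ is positive, and $\mathcal M(\gamma)\asymp\gamma^{1/14}$ for small $\gamma$. For $\tb<\beta_c$ let $\chi=m_I'(0)$. By concavity, $\mathcal M(\gamma)>0$ if $\gamma\chi>1$, and $\mathcal M(\gamma)=0$ if $\gamma\chi<1$. The last claim follows from $\chi\asymp(\beta_c-\tb)^{-7/4}$~\cite{wmtb}. \hfill$\square$\medskip

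We can now compare the two ensembles at weak drive. Take the rates (\ref{rate}) with $\delta=\mp E^2$ and $E$ small. The canonical curve is then the Onsager--Yang curve, with the critical coupling shifted to $\beta_c\mp E^2$. For the upper sign, Theorem 2 shows that any $E>0$ removes the grand-canonical jump altogether, so $M_K-M_{GK}$ stays finite as $E\to0$ at fixed $\beta>\beta_c$. For the lower sign, grand-canonical order appears at $\beta_c-\beta\asymp E^{8/7}$, and $M_{GK}\asymp E^{1/7}$ at the canonical critical point. Neither effect is visible in an expansion in $E^2$ such as that of Ref.~\cite{abpr}.

At the opposite extreme, the standard Metropolis model with $E_x=E_y=\infty$ has $M_K=0$ at all temperatures. For heat-bath flips, (\ref{hb}) with $D_2=m-m^3$ and $D_4=(m+m^3)/2$ gives $M_{GK}^2=\max\{0,(2a_2-a_4)/(2a_2+a_4)\}$. This is the zero of the rapid-stirring reaction term of Ref.~\cite{dfl}, recovered here as the case $\tb=0$.

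To sum up, we have proved that a drive can separate the canonical and grand-canonical coexistence curves of a two-dimensional Ising lattice gas. For Gibbsian drives with $\tb>\beta_c$, the curves agree if and only if the drive leaves the effective coupling unchanged. For the standard DDLG we have proved that canonical coexistence implies inequivalence for generic reservoirs.

The scope of these statements should be kept in mind. We have not proved the lever rule for the standard model, nor shown that a prescribed flip rule avoids the exceptional hyperplane, beyond the test below Eq.~(\ref{hb}). Theorems 1(b) and 3 concern weak contact only. The rates (\ref{rate}) were chosen to be solvable, and driven phase behaviour is known to depend on such choices~\cite{kka}.

Theorem 1(b) nevertheless has a direct lesson for simulations. Data with $0<M_{GK}<M_K$ cannot represent the weak-contact thermodynamic limit. We suggest, without proof, that such data follow a long-lived homogeneous state in which strips of the minority phase have not yet nucleated. Runs started from a strip configuration would test this.

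\begin{thebibliography}{99}
\bibitem{abpr} M. Acharyya, A. Basu, R. Pandit and S. Ramaswamy, Phys. Rev. E \textbf{61}, 1139 (2000); arXiv:cond-mat/9910494.
\bibitem{kls} S. Katz, J. L. Lebowitz and H. Spohn, J. Stat. Phys. \textbf{34}, 497 (1984). Flips were added to this model by J.-S. Wang, K. Binder and J. L. Lebowitz, \emph{ibid.} \textbf{56}, 783 (1989).
\bibitem{cm} O. Cohen and D. Mukamel, arXiv:1111.1430 (2011); arXiv:1403.4771 (2014).
\bibitem{dickman} R. Dickman, \emph{Phase coexistence far from equilibrium}, arXiv:1602.03507 (2016). See also R. Dickman and R. Motai, Phys. Rev. E \textbf{89}, 032134 (2014).
\bibitem{gb} J. Guioth and E. Bertin, \emph{Nonequilibrium grand-canonical ensemble built from a physical particle reservoir}, arXiv:2007.10855 (2020).
\bibitem{srb} G. M. Sch\"utz, R. Ramaswamy and M. Barma, J. Phys. A \textbf{29}, 837 (1996).
\bibitem{dcg} L. De Carlo and D. Gabrielli, \emph{Gibbsian stationary non equilibrium states}, arXiv:1703.02418 (2017).
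\bibitem{ising} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice Systems} (Cambridge University Press, 2017); C. N. Yang, Phys. Rev. \textbf{85}, 808 (1952); M. Aizenman, Commun. Math. Phys. \textbf{73}, 83 (1980); R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. \textbf{11}, 790 (1970).
\bibitem{dsz} J.-D. Deuschel, D. W. Stroock and H. Zessin, Commun. Math. Phys. \textbf{139}, 83 (1991). Limits of translation-averaged canonical measures are Gibbs states of the prescribed density; the classification in the text then identifies them.
\bibitem{react} S. C. Glotzer, D. Stauffer and N. Jan, Phys. Rev. Lett. \textbf{72}, 4109 (1994); Y. I. Li and M. E. Cates, arXiv:2001.02563 (2020).
\bibitem{sjc} J. Sch\"uttler, R. L. Jack and M. E. Cates, \emph{Effects of phase separation on extinction times in population models}, arXiv:2404.07563 (2024).
\bibitem{nakada} T. Nakada, P. A. Rikvold, T. Mori, M. Nishino and S. Miyashita, arXiv:1104.1834 (2011).
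\bibitem{georgii} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, 2nd ed. (de Gruyter, 2011); \emph{Canonical Gibbs Measures}, Lecture Notes in Mathematics 760 (Springer, 1979).
\bibitem{mms} A. Messager and S. Miracle-Sol\'e, J. Stat. Phys. \textbf{17}, 245 (1977).
\bibitem{entropy} R. Holley, Commun. Math. Phys. \textbf{23}, 87 (1971); M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, \emph{ibid.} \textbf{118}, 31 (1988).
\bibitem{cgn} F. Camia, C. Garban and C. M. Newman, Probab. Theory Relat. Fields \textbf{160}, 175 (2014).
\bibitem{wmtb} T. T. Wu, B. M. McCoy, C. A. Tracy and E. Barouch, Phys. Rev. B \textbf{13}, 316 (1976).
\bibitem{dfl} A. De Masi, P. A. Ferrari and J. L. Lebowitz, J. Stat. Phys. \textbf{44}, 589 (1986).
\bibitem{kka} T. Kanazawa, K. Kawaguchi and K. Adachi, arXiv:2605.25406 (2026).
\end{thebibliography}
\end{document}
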